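# A short proof of the phase transition for Brownian snails with removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett and Li proved that the Brownian delayed diffusion epidemic in $\mathbb R^d$, $d\ge2$, has a phase transition in the removal rate. Their proof of survival treats six cases, according to the dimension and the infection rule. We give one short argument for all dimensions and all integrable infection kernels. It uses a union bound, the recurrence of planar Brownian motion, and a contour count.

## 1. The theorem and what is new

### The model

Let $\Pi$ be a Poisson process of intensity $\lambda>0$ in $\mathbb R^d$. Place a particle at each point of $\Pi\cup\{0\}$, and name it by its initial position. At time $0$, particle $0$ is infected and all others are susceptible. Susceptible particles do not move. Once infected, a particle performs a standard Brownian motion, and it is removed for ever after an exponential time of rate $\alpha>0$.

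Let $S$ be the closed unit ball and $\kappa$ its volume. There are two infection rules.

* **(a)** Here $0<\rho<\infty$, and $\mu:\mathbb R^d\to[0,\infty)$ is any Borel function with $0<\int\mu<\infty$. An infected particle currently at $z$ infects a susceptible particle at $y$ at rate $\rho\mu(y-z)$.
* **(b)** Here $\rho=\infty$ and $\mu=1_S$. Infection is immediate when $|y-z|\le1$.

Let $I$ be the set of particles ever infected, and put $\theta(\lambda,\rho,\alpha)=\mathbb P(|I|=\infty)$. Let $\lambda_c$ be the critical intensity for percolation of the graph that joins particles at distance at most $1$, as in [7, §2.2].

**Theorem 1.** *Let $d\ge2$. Under either rule, $\theta$ is non-decreasing in $\lambda$ and $\rho$ and non-increasing in $\alpha$. There is $\alpha_c=\alpha_c(\lambda,\rho)\in(0,\infty]$, non-decreasing in $\lambda$ and $\rho$, such that*
$$\theta>0\ \text{ if }\alpha<\alpha_c,\qquad \theta=0\ \text{ if }\alpha>\alpha_c .$$
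*Moreover:*

1. *Under rule (a), $\alpha_c\le\lambda\rho\int\mu<\infty$.*
2. *Under rule (b), $\alpha_c<\infty$ if $\lambda<1/\kappa$, and $\alpha_c=\infty$ if $\lambda>\lambda_c$. In particular $1/\kappa\le\lambda_c$.*
3. *Under either rule, $\theta\to1$ as $\alpha\downarrow0$.*

This contains the main theorem of Grimmett and Li [7, Theorem 3.1], and hence their Theorem 1.1, with $\underline\lambda=1/\kappa$.

### Previous work

To my knowledge, the only earlier proof is the one in [7]. Its substantial part is the inequality $\alpha_c>0$ [7, §3.7]. That part uses a static block argument for $d=2$ and a dynamic one for $d\ge3$. Each is carried out for $\rho=\infty$, then for $\rho<\infty$ with $\mu=1_S$, and then for general $\mu$. The tools are:

* volume bounds for pieces of the Wiener sausage;
* both recurrence and transience of Brownian motion;
* the Lebesgue density theorem and Green function estimates;
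* the Liggett–Schonmann–Stacey domination theorem [11] and oriented percolation.

The lattice analogue is the frog model with death. Alves, Machado and Popov [1] proved its survival on $\mathbb Z^2$ by recurrence, and on $\mathbb Z^d$ by projecting onto $\mathbb Z^2$. Their reduction does not apply directly here, since for $d\ge3$ the projection of $\Pi$ has infinite intensity. See [2] for more general graphs. The papers [8, 13] concern the different model in which susceptible particles also move.

### What is new

The contribution is the proof of survival. From [7] I keep the idea of exploring columns over a planar grid and using planar recurrence. Two devices replace the rest.

**Folding (Lemma 3).** Cut a column into cubes and stack them on a single cube. A union bound shows that this can only decrease the mean number of particles infected. After folding, the motion is recurrent, so a long-lived particle infects almost the whole cube, whatever the kernel. This removes the sausage geometry, the potential theory and the six cases. It is inspired by the projection in [1] and by the comparison of percolation on a graph and on its quotient [3].

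**One task per particle (§4.3).** We recruit two particles in each column, one for each onward direction. Every step then uses a fresh particle and a fresh column. A direct Peierls count finishes the proof, with no domination or percolation theorem. Relays of freshly woken particles are familiar in work on frog models; see for example [5].

Monotonicity in $\lambda$ for finite $\rho$, and statement 3, are not stated in [7] and come at no extra cost. An appendix, which is not needed for Theorem 1, gives a short proof of the companion result [7, Theorem 1.2].

### Facts used without proof

No result of [7] is used. We need only the following textbook facts.

* **Poisson processes** [10, Chapters 3–5]. Restrictions to disjoint sets are independent, and intensities add under independent superposition. If each point $y$ is kept independently with probability $p(y)$, the number kept in $C$ is Poisson with mean $\lambda\int_Cp$. For measurable $F\ge0$,
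$$\mathbb E\sum_{\substack{x_1,\dots,x_n\in\Pi\\ \text{distinct}}}F(x_1,\dots,x_n)=\lambda^n\int F .\tag{1}$$
* **Brownian motion** [12]. We use scaling, the strong Markov property, and the finiteness of all moments of $\sup_{s\le1}|B_s|$. Planar Brownian motion almost surely visits the unit disc at arbitrarily large times.
* **Contours** [4, Chapter 1]. The outer edge boundary of a finite, non-empty, connected subset of $\mathbb Z^2$ forms a circuit in the dual lattice.

## 2. Arrows and monotonicity

We use the standard graphical construction, as in [9, 1, 7]. Give each particle $x$ a *mark* consisting of:

* a Brownian motion $B^x$ started at $0$;
* a lifetime $T_x=\eta_x/\alpha$;
* a threshold $\xi_{xy}$ for each other particle $y$.

The $\eta_x$ and $\xi_{xy}$ are exponential with mean $1$, and all these objects are independent. At time $s$ after its infection, particle $x$ is at $x+B^x_s$. Put
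$$\tau_{xy}=\begin{cases}\inf\{t\ge0:\ \rho\int_0^t\mu(y-x-B^x_s)\,ds>\xi_{xy}\}&\text{under (a)},\\[2pt] \inf\{t\ge0:\ |y-x-B^x_t|\le1\}&\text{under (b)},\end{cases}$$
and draw an arrow $x\to y$ if $\tau_{xy}<T_x$.

If $x\to y$, then at time $\tau_{xy}$ after its own infection, $x$ infects $y$ unless $y$ has already been infected. This realises the prescribed rates. Formally, the infection time of $y$ is the infimum of the sums of the $\tau$'s along directed paths from $0$ to $y$. It is finite exactly when such a path exists, so
$$I=\{y:\text{ there is a directed path of arrows from }0\text{ to }y\}.\tag{2}$$
From now on, the order in which infections occur is irrelevant.

Raising $\rho$ or lowering $\alpha$ only adds arrows. Raising $\lambda$ by superposition adds particles and keeps all existing arrows. This proves the monotonicity of $\theta$. Consequently
$$\alpha_c:=\sup\{\alpha:\theta(\lambda,\rho,\alpha)>0\}\qquad(\sup\varnothing=0)$$
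separates the two phases and is non-decreasing in $\lambda$ and $\rho$. It remains to prove statements 1–3. Statement 3 gives $\alpha_c>0$.

Write $B=B^0$ and $T=T_0$. Under rule (a), put
$$h(y)=\rho\int_0^T\mu(y-B_s)\,ds .$$
Given $\Pi$, $B$ and $T$, the arrows $0\to y$ are then present independently, with probabilities $1-e^{-h(y)}$.

## 3. Extinction: statements 1 and 2

Let $q(y-x)$ be the probability of an arrow from a particle at $x$ to a particle at $y$, and let $m=\lambda\int q$. The arrows of a self-avoiding path depend on the marks of distinct particles, so they are independent given $\Pi$. By (1), the mean number of self-avoiding directed paths of length $n$ from $x_0=0$ is
$$\lambda^n\int\prod_{j=1}^n q(x_j-x_{j-1})\,dx_1\cdots dx_n=m^n .$$
By (2), $\mathbb E|I|\le\sum_{n\ge0}m^n$. Hence $\theta=0$ if $m<1$. This is the same first-moment criterion as in [7].

Under rule (a), $q(y)\le\mathbb E h(y)$, so $m\le\alpha^{-1}\lambda\rho\int\mu$. This proves statement 1.

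Under rule (b), $0\to y$ implies $|y|\le1+\sup_{s\le T}|B_s|$. By scaling, this supremum has the law of $M/\sqrt\alpha$, where $M=\sqrt{\eta_0}\,\sup_{s\le1}|B_s|$ has finite moments. Thus
$$m\le\lambda\kappa\,\mathbb E\big[(1+M/\sqrt\alpha)^d\big]\longrightarrow\lambda\kappa\qquad(\alpha\to\infty),$$
and $\alpha_c<\infty$ when $\lambda\kappa<1$.

Also under rule (b), $x\to y$ whenever $|x-y|\le1$. So $I$ contains the percolation cluster of $0$, and $\theta>0$ for every $\alpha$ when $\lambda>\lambda_c$. This proves statement 2.

## 4. Survival: statement 3

When $\mu=1_S$, every arrow for $\rho=1$ is also an arrow for $\rho=\infty$. It therefore suffices to treat rule (a). Fix $\lambda$, $\rho$ and $\mu$.

For a side length $a>0$ and a point $z\in\mathbb R^2$, define a *column* and a lattice of translations along it:
$$C(z)=\big(z+[0,a)^2\big)\times\mathbb R^{d-2},\qquad \Gamma=\{0\}^2\times a\mathbb Z^{d-2}.$$
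If $d=2$, a column is just a square and $\Gamma=\{0\}$.

### 4.1. Recurrence modulo $\Gamma$

**Lemma 2.** *Let $f:\mathbb R^d\to[0,\infty]$ be Borel, $\Gamma$-periodic, and not almost everywhere zero. Then $\int_0^\infty f(B_s)\,ds=\infty$ almost surely.*

*Proof.* We may assume $f\le1$. The function $g(x)=\mathbb E\int_0^1f(x+B_s)\,ds$ is an average of Gaussian convolutions of $f$. It is therefore continuous, strictly positive and $\Gamma$-periodic. The cylinder $Z=\{x:x_1^2+x_2^2\le1\}$ is compact modulo $\Gamma$, so $g\ge c$ on $Z$ for some $c\in(0,1]$.

By planar recurrence, the stopping times $\sigma_0=0$ and $\sigma_{n+1}=\inf\{t\ge\sigma_n+1:B_t\in Z\}$ are almost surely finite. Since $e^{-u}\le1-u/2$ on $[0,1]$, the strong Markov property gives
$$\mathbb E\Big[\exp\Big(-\int_{\sigma_n}^{\sigma_n+1}f(B_s)\,ds\Big)\,\Big|\,\mathcal F_{\sigma_n}\Big]\le1-\frac c2 .$$
Hence $\mathbb E\exp\big(-\int_0^\infty f(B_s)\,ds\big)\le(1-c/2)^n$ for every $n$. ∎

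### 4.2. One particle infects two in any nearby column

**Lemma 3.** *For every $\varepsilon>0$ there are $a,\alpha_0>0$ such that, for all $\alpha\le\alpha_0$ and $z\in[-a,a]^2$,*
$$\mathbb P\big(0\to y\text{ for at least two points }y\in\Pi\cap C(z)\big)\ge1-\varepsilon .$$

*Proof.* Let $\varphi(u)=(1+u)e^{-u}$, the probability that a Poisson variable of mean $u$ is at most $1$. On $[0,\infty)$ we have $-1\le\varphi'\le0$. Choose $a$ with $\varphi(\lambda a^d)\le\varepsilon/2$.

Given $B$ and $T$, the number $N$ of points $y\in\Pi\cap C(z)$ with $0\to y$ is Poisson with mean $\lambda\int_{C(z)}(1-e^{-h})$. The column is tiled by the $\Gamma$-translates of the cube
$$Q=\big(z+[0,a)^2\big)\times[0,a)^{d-2}\subset[-2a,2a]^d .$$
Put $\bar h(y)=\sum_{\gamma\in\Gamma}h(y+\gamma)$. The union bound $\sum_j(1-e^{-u_j})\ge1-e^{-\sum_ju_j}$ gives the *folding inequality*
$$\int_{C(z)}(1-e^{-h})=\int_Q\sum_{\gamma\in\Gamma}\big(1-e^{-h(y+\gamma)}\big)\,dy\ \ge\ \int_Q\big(1-e^{-\bar h}\big)=a^d-\int_Qe^{-\bar h}.$$
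Therefore
$$\mathbb P(N\le1)\le\varphi(\lambda a^d)+\lambda\int_{[-2a,2a]^d}\mathbb E\,e^{-\bar h(y)}\,dy .\tag{3}$$

For each $y$ we have $\bar h(y)=\int_0^Tf(B_s)\,ds$, where $f(x)=\rho\sum_{\gamma\in\Gamma}\mu(y+\gamma-x)$ satisfies the hypotheses of Lemma 2. As $\alpha\downarrow0$, the lifetime $T=\eta_0/\alpha$ tends to infinity, so $\bar h(y)\to\infty$ almost surely. By bounded convergence, the last term of (3) tends to $0$. That term does not depend on $z$, so the lemma follows. ∎

### 4.3. The relay

Fix $\varepsilon\in(0,1/81)$. Take $a$ and $\alpha\le\alpha_0$ as in Lemma 3.

We go through the sites $w$ of the quadrant $\{0,1,2,\dots\}^2$ in a fixed order in which $w_1+w_2$ is non-decreasing. Some sites will be declared *occupied*. An occupied site $w$ receives two *recruits*, numbered $1$ and $2$, which are distinct particles of $\Pi\cap C(aw)$. Write $e_1,e_2$ for the unit vectors of $\mathbb Z^2$.

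At site $w$, choose a *tester* as follows.

* If $w=0$, the tester is particle $0$.
* If $w-e_i$ is occupied for some $i\in\{1,2\}$, take the least such $i$. The tester is recruit $i$ of $w-e_i$.
* Otherwise there is no tester, and $w$ is skipped.

If the tester has arrows to at least two points of $\Pi\cap C(aw)$, then $w$ is occupied, and the two such points nearest the origin are its recruits. If it has fewer than two such arrows, then $w$ *fails*. By (2) and induction, all recruits belong to $I$.

**Each test uses fresh randomness.** Label the points of each $\Pi\cap C(aw)$ as $(w,1),(w,2),\dots$ by distance from the origin, and index marks and thresholds by these labels. The configurations $\Pi\cap C(aw)$ and the marks then form a countable independent family. The test at $w$ reads exactly two new members of this family:

* the configuration $\Pi\cap C(aw)$, which no other test reads;
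* the tester's mark, which no other test reads, because recruit $i$ of $v$ can test only $v+e_i$, and particle $0$ tests only site $0$.

In particular, recruits are chosen without looking at their own marks.

Condition on everything read before $w$. This determines whether there is a tester and, if so, its label and its initial position $x$. The two unread members are still independent and have their original laws. Moreover $C(aw)-x=C(z)$ with $z=aw-(x_1,x_2)\in[-a,a]^2$. By translation invariance and Lemma 3, $w$ fails with conditional probability at most $\varepsilon$. Successive conditioning gives, for every finite set $F$ of sites,
$$\mathbb P(\text{all sites of }F\text{ fail})\le\varepsilon^{|F|}.\tag{4}$$

**The contour count.** Suppose that $I$ is finite and that site $0$ does not fail. Since the columns are disjoint, the set $A$ of occupied sites is finite. It is also connected and contains $0$.

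Traverse the outer dual circuit of $A$ anticlockwise, so that each step has a site of $A$ on its left and a site outside $A$ on its right. Since $A$ lies in the quadrant, the circuit contains the step from $(-\frac12,-\frac12)$ to $(\frac12,-\frac12)$. So there are at most $3^{2n}$ possible circuits of length $2n$.

A circuit of length $2n$ has exactly $n$ steps going north or west. The site on the right of such a step is $v+e_1$ or $v+e_2$ for some $v\in A$. It had a tester and is not occupied, so it failed. A site lies to the right of at most one northward step and one westward step. The circuit therefore determines at least $n/2$ sites that fail. By (4),
$$1-\theta(\lambda,\rho,\alpha)\le\varepsilon+\sum_{n\ge2}\big(9\sqrt\varepsilon\big)^n\qquad\text{for all }\alpha\le\alpha_0(\varepsilon).$$
The right side tends to $0$ with $\varepsilon$. This proves statement 3 and completes the proof of Theorem 1. ∎

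## Appendix. Extinction when all particles move

In the *diffusion model* of [7], each particle $x$ is at $x+B^x_t$ at time $t$, whatever its state. Infection follows rule (b), applied to current positions, and $x$ is removed a time $T_x$ after its infection. The path count of Section 3 also proves [7, Theorem 1.2]. With $M$ as in Section 3, put
$$m'=\lambda\kappa\,\mathbb E\big[(1+M\sqrt{2/\alpha})^d\big].$$
For $\lambda<1/\kappa$, the equation $m'=1$ has a unique solution $\alpha=\underline\alpha(\lambda)\in(0,\infty)$, and this solution increases with $\lambda$.

**Proposition 4.** *Let $d\ge1$, $\lambda<1/\kappa$ and $\alpha>\underline\alpha(\lambda)$. In the diffusion model, almost surely only finitely many particles are infected.*

*Proof.* Every infected particle ends a chain of distinct particles $0=x_0,x_1,\dots,x_n$, each infected by its predecessor. Denote their Brownian motions and lifetimes by $B^j$ and $T_j$. Their infection times are $t_0=0$ and
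$$t_j=\inf\{t\ge t_{j-1}:|x_j+B^j_t-x_{j-1}-B^{j-1}_t|\le1\}.$$
Use this formula to define $t_j$ for arbitrary positions $x_1,\dots,x_n$ with independent marks. Let $G_n$ be the event that $t_j\le t_{j-1}+T_{j-1}$ for all $1\le j\le n$. Every infection chain satisfies $G_n$. By (1), the mean number of infection chains of length $n$ is therefore at most $\lambda^n\int\mathbb P(G_n)\,dx_1\cdots dx_n$.

Fix $x_1,\dots,x_{n-1}$. On $G_{n-1}$, the positions $x_n$ for which $G_n$ occurs lie in a ball of radius $1+\sup_{s\le T_{n-1}}|W_s|$, where
$$W_s=(B^n-B^{n-1})_{t_{n-1}+s}-(B^n-B^{n-1})_{t_{n-1}} .$$
The time $t_{n-1}$ is a stopping time for $(B^0,\dots,B^n)$. The event $G_{n-1}$ depends only on the paths up to that time and on $T_0,\dots,T_{n-2}$. So, given $G_{n-1}$, the process $W/\sqrt2$ is a standard Brownian motion and $T_{n-1}$ is an independent exponential time of rate $\alpha$. By Fubini's theorem and scaling,
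$$\lambda\int\mathbb P(G_n)\,dx_n\le m'\,\mathbb P(G_{n-1}).$$
By induction, $\mathbb E|I|\le\sum_{n\ge0}(m')^n$, which is finite because $m'<1$. ∎

For background and further questions on this model, see [6].
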